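\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathbb{T}^d}
\newcommand{\TN}{\mathbb{T}^d_N}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Peq}{\mathbb{P}^{\mathrm{eq}}_N}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\be}{\mathbf{e}}
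\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\Lt}{L^2_{t,x}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Zero-Range Process: LDP without Growth Conditions]{The Zero-Range Process: Large Deviations and Gradient Flow with Arbitrary Growth of the Jump Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60F10, 60K35, 35K65, 82C22.}
\keywords{Zero-range process, large deviations, porous medium equation, fast diffusion, skeleton equation.}

\begin{abstract}
A full dynamical large deviation principle is proved for the symmetric zero-range process on the torus, in every dimension, for particles of fixed or of vanishing size. At fixed size, the only hypothesis is that the partition function is entire, so the jump rate may be superlinear, exponential, sublinear or non-monotone. At vanishing size, any speed of vanishing is allowed, and the limit may be a porous medium equation or any fast diffusion equation $\partial_tu=\frac12\Delta u^\alpha$, $0<\alpha<1$. The replacement lemma follows from a Sobolev inequality in the position of one added particle. The bounds are matched by means of a chain rule for the skeleton equation which needs no growth or convexity condition, and which also yields the energy-dissipation identity.
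\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Matching upper and lower large deviation bounds for the zero-range process (ZRP) around its hydrodynamic equation
\begin{equation}\label{eq:hydro}
\partial_tu=\tfrac12\Delta\Phi(u),\qquad x\in\TT,
\end{equation}
are available in two main situations. For particles of fixed size, Fehrman, Gess and Heydecker \cite{FGH} treat nondecreasing Lipschitz jump rates of linear growth, for which $\Phi'$ is bounded above and below. For the porous medium equation, $\Phi(u)=u^\alpha$ with $\alpha>1$, Gess and Heydecker shrink the particles to a size $\chi_N$. They first assumed that $N^2\chi_N^{\min(1,\alpha/2)}$ is bounded \cite{GH1}, and later allowed any $\chi_N\to0$ \cite{GH2}. These results do not cover the ordinary ZRP with rate $k^2$ or $\sqrt k$, nor any fast diffusion equation.

There are two obstacles. If the jump rate grows faster than linearly, its uniform integrability no longer follows from that of the density. If $\Phi^{1/2}$ lacks suitable convexity or growth properties, the known proofs of uniqueness for the equation defining the rate function do not apply, and the two bounds cannot be matched. This paper removes both obstacles.

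We begin with the model. Fix $d\ge1$, $T<\infty$, particle sizes $\chi_N\in(0,1]$, and a continuous function $\lambda:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. Let $\TN=\{0,N^{-1},\dots,1-N^{-1}\}^d$, $X_N=(\chi_N\NN)^{\TN}$, and let $\be_x\in X_N$ consist of one particle, of size $\chi_N$, at $x$. The ZRP $\eta^N$ has the generator
\begin{equation}\label{eq:gen}
\cL_NF(\eta)=\frac{N^2}{2\chi_N}\sum_{x\in\TN}\sum_{y\sim x}\lambda(\eta(x))\big(F(\eta-\be_x+\be_y)-F(\eta)\big).
\end{equation}
For $\lambda(\xi)=\xi^\alpha$ this is the process of \cite{GH1,GH2}. We view $\eta$ as a step function on $\TT$, constant on the cubes of side $1/N$ centred at the sites. Then $\eta^N$ takes values in the Skorokhod space $\DD$ of paths on $[0,T]$ in the finite nonnegative measures on $\TT$, with the weak topology. The large deviation speed is $s_N:=N^d/\chi_N$. The single-site equilibria are
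\[
\pi^N_z(k\chi_N)=\frac1{Z_N(z)}\,\frac{z^k}{\lambda(\chi_N)\lambda(2\chi_N)\cdots\lambda(k\chi_N)},\qquad k\in\NN,\ z\ge0,
\]
where $Z_N(z)$ normalises. Throughout, one of the following is assumed.
\begin{enumerate}
\item[\textbf{(F)}] \emph{Fixed size.} $\chi_N\equiv1$, and $Z(z)=\sum_{k\ge0}z^k/(\lambda(1)\cdots\lambda(k))$ is finite for all $z$. Here $\Phi$ is the inverse of $z\mapsto zZ'(z)/Z(z)$.
\item[\textbf{(V)}] \emph{Vanishing size.} $\chi_N\to0$, $\lambda$ is $C^2$ on $(0,\infty)$ with $\lambda'>0$, and $\lambda$ is unbounded. Here $\Phi=\lambda$.
\end{enumerate}
Under (F) only the values of $\lambda$ at integers matter, and the hypothesis holds whenever $\lambda(k)\to\infty$. In both cases $\Phi$ is an increasing homeomorphism of $[0,\infty)$ which is $C^2$ with $\Phi'>0$ on $(0,\infty)$. We put $R:=\Phi^{-1}$. For $\rho\in C(\TT,(0,\infty))$ set
\[
\Pi^N_\rho:=\bigotimes_{x\in\TN}\pi^N_{\Phi(\rho(x))},\qquad\nu_N:=\bigotimes_{x\in\TN}\pi^N_1 .
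\]
The measure $\nu_N$ is reversible, and $\Peq$ denotes the law of the ZRP started from it. Finally, the energy class $\cR$ consists of the continuous paths $u\in\DD$ such that every $u_t$ has a density, denoted by the same letter, and
\[
w:=\Phi(u)^{1/2}\in L^2([0,T],H^1(\TT)).
\]

\head{Hydrodynamic Limit.} Write $H(\cdot|\cdot)$ for the relative entropy of probability measures.

\begin{theorem}[Hydrodynamic Limit]\label{th:hydro}
Assume (F) or (V). Suppose that the laws $\mu_N$ of $\eta^N_0$ satisfy $H(\mu_N|\nu_N)=O(s_N)$, and that $\eta^N_0\to u_0$ weakly in probability for a deterministic $u_0$. Then $\eta^N$ converges in probability in $\DD$ to the unique weak solution $u\in\cR$ of \eqref{eq:hydro} starting at $u_0$.
\end{theorem}

For power laws, the entropy hypothesis allows deterministic data with $\int\eta^N_0\log^+\eta^N_0$ bounded; see Remark \ref{rmk:data}.

\head{Large Deviations.} The dynamic cost is defined through the skeleton equation
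\begin{equation}\label{eq:sk}
\partial_tu=\tfrac12\Delta\Phi(u)-\nabla\cdot\big(\Phi(u)^{1/2}g\big),\qquad g\in\Lt:=L^2([0,T]\times\TT,\RR^d),
\end{equation}
whose weak solutions are defined in Section \ref{sec:J}. Set
\[
\cJ(u):=\tfrac12\inf\big\{\|g\|^2_{\Lt}:\ u\text{ solves \eqref{eq:sk} with control }g\big\}
\]
for $u\in\cR$, and $\cJ=\infty$ outside $\cR$. The static cost is
\[
\cH_\rho(v):=\int_{\TT}\int_{\rho(x)}^{v(x)}\log\frac{\Phi(\xi)}{\Phi(\rho(x))}\,d\xi\,dx\in[0,\infty],
\]
with the value $\infty$ on measures without a density. We write $\cH$ when $\rho\equiv R(1)$. For $\Phi(\xi)=\xi^\alpha$ the static cost is the Boltzmann relative entropy $\alpha\int(v\log(v/\rho)-v+\rho)$. The following is the main result.

\begin{theorem}[Large Deviation Principle]\label{th:ldp}
Assume (F) or (V). Let $\PP_N$ be the law of $\eta^N$ in one of the following cases.
\begin{enumerate}[label=\textup{(\roman*)}]
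\item $\eta^N_0$ has law $\Pi^N_\rho$, with $\rho\in C(\TT,(0,\infty))$. Put $\cI(u):=\cH_\rho(u_0)+\cJ(u)$.
\item $\eta^N_0$ is deterministic, converges weakly to $\bar u_0$, and $-\log\nu_N(\eta_0^N)=O(s_N)$. Put $\cI(u):=\cJ(u)$ if $u_0=\bar u_0$, and $\cI(u):=\infty$ otherwise.
\end{enumerate}
Then $\cI$ has compact sublevel sets, and for all closed $\mathcal F\subset\DD$ and all open $\mathcal U\subset\DD$,
\begin{align}
\limsup_Ns_N^{-1}\log\PP_N(\mathcal F)&\le-\inf_{\mathcal F}\cI,\label{eq:UB}\\
\liminf_Ns_N^{-1}\log\PP_N(\mathcal U)&\ge-\inf_{\mathcal U}\cI.\label{eq:LB}
\end{align}
\end{theorem}

Case (V) with $\lambda(\xi)=\xi^\alpha$, $\alpha\ge1$, recovers \cite[Theorem 2]{GH1} and \cite[Theorem 1]{GH2}.\footnote{Those papers use the subspace of $\DD$ of paths with densities. It carries the processes and all paths of finite rate, so the principle restricts to it \cite[Lemma 4.1.5]{DZ}. Exponential tightness in $\DD$ follows from Theorem \ref{th:ldp} because $\DD$ is Polish \cite[Exercise 4.1.10]{DZ}.} Examples outside \cite{FGH,GH1,GH2} include:
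\begin{itemize}
\item at fixed size, $\lambda(k)=k^\alpha$ for every $\alpha>0$, $\alpha\neq1$, as well as $e^k-1$, $\log(1+k)$, and rates which are not monotone;
\item at vanishing size, $\lambda(\xi)=\xi^\alpha$ for every $\alpha\in(0,1)$ in every dimension, and $\lambda(\xi)=e^\xi-1$.
\end{itemize}
Hypothesis (F) is necessary for a theorem of this form; see Section \ref{sec:lit}.

\head{A one-particle approach to the replacement lemma.} Let $X_{N,a}$ be the finite set of configurations with $\int\eta\le a$. Call a sequence of path laws $\QQ_N$, indexed by an infinite subset of $\NN$, \emph{admissible} if for some $a,K<\infty$
\begin{equation}\label{eq:adm}
\QQ_N(\eta_0\in X_{N,a})=1,\qquad H(\QQ_N|\Peq)\le Ks_N.
\end{equation}
This class contains the conditioned laws used for the upper bound and the controlled laws used for the lower bound. Define the block averages
\[
\sA_\ell f(x):=(2\ell+1)^{-d}\sum_{k\in\mathbb Z^d,\ |k|_\infty\le\ell}f(x+k/N).
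\]

\begin{theorem}[Compactness and Replacement]\label{th:rep}
Assume (F) or (V). Every admissible sequence $\QQ_N$ is tight in $\DD$, and its limit points are concentrated on $\cR$. If $\eta^N\sim\QQ_N$ are defined on one probability space and $\eta^N\to u$ in $\DD$ almost surely, then for all integers $\ell_N\to\infty$ with $\ell_N/N\to0$,
\begin{equation}\label{eq:rep}
\EE\,\big\|\sA_{\ell_N}\lambda(\eta^N)-\Phi(u)\big\|_{L^1([0,T]\times\TT)}\to0.
\end{equation}
\end{theorem}

The idea is as follows. If $\psi^2$ is a probability density with respect to $\nu_N$, then the Dirichlet form of $\psi$ is the mean discrete $H^1$ energy of the function $x\mapsto\psi(\eta+\be_x)$, and the expected jump rate at $x$ is the mean square of that function. Uniform integrability of the rate thus amounts to saying that an $H^1$ function carries little $L^2$ mass on the set $\{\eta>M\}$. This set has volume at most $a/M$, whatever $\lambda$ and $\chi_N$ are.

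\head{From the Skeleton Equation to Gradient Flows.} For $u\in\cR$, let $\cA(u)$ be the infimum of $\frac12\|\theta\|^2_{\Lt}$ over all $\theta\in\Lt$ such that
\begin{equation}\label{eq:ce}
\partial_tu+\nabla\cdot(w\theta)=0.
\end{equation}

\begin{theorem}[Uniqueness and Gradient Flow]\label{th:pde}
Let $\Phi$ be an increasing homeomorphism of $[0,\infty)$ which is $C^2$ with $\Phi'>0$ on $(0,\infty)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $u^1,u^2\in\cR$ solve \eqref{eq:sk} with the same $g\in\Lt$, then $\|u^1_t-u^2_t\|_{L^1}\le\|u^1_0-u^2_0\|_{L^1}$ for all $t\le T$.
\item If $u\in\cR$ and $\cH(u_0)<\infty$, then, with both sides possibly infinite,
\begin{equation}\label{eq:edi}
\cJ(u)=\tfrac12\big(\cH(u_T)-\cH(u_0)\big)+\tfrac12\|\nabla w\|_{\Lt}^2+\cA(u).
\end{equation}
\end{enumerate}
\end{theorem}

Identity \eqref{eq:edi} says that the ZRP selects the description of \eqref{eq:hydro} as the gradient flow of $\cH$ with mobility $\Phi(u)$. For $\Phi(u)=u^\alpha$, $\alpha>1$, it is the identity of \cite[Theorem 4]{GH1}, up to the normalisation of $\cA$.

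\subsection{Plan of the Paper}
Section \ref{sec:lit} discusses earlier work. Sections \ref{sec:prelim} and \ref{sec:static} collect standard tools and static estimates. The new probabilistic estimates are in Section \ref{sec:apriori}, and Theorem \ref{th:rep} is deduced from them in Section \ref{sec:rep}. Section \ref{sec:sk}, which uses no probability, proves the chain rule and Theorem \ref{th:pde}(i). Theorem \ref{th:hydro} is proved in Section \ref{sec:hydro}, Theorem \ref{th:ldp} in Sections \ref{sec:UB} and \ref{sec:LB}, and Theorem \ref{th:pde}(ii) in Section \ref{sec:gf}.

\section{Discussion \& Literature Review}\label{sec:lit}

\noindent\textbf{1. Large deviations of the ZRP.} The method of exponential martingales and superexponential estimates goes back to Kipnis, Olla and Varadhan \cite{KOV}. For Lipschitz jump rates, Benois, Kipnis and Landim \cite{BKL} obtained an upper bound, and a lower bound restricted to regular paths. Fehrman and Gess \cite{FG} showed that uniqueness for \eqref{eq:sk} closes this gap, and we follow that strategy. The paper \cite{FGH} proves the full principle on $\mathbb Z^d$ for nondecreasing Lipschitz $\lambda$ with $\lambda(n+k)\ge\lambda(n)+\delta$ for some $k$ and $\delta>0$. We work only on the torus, so the infinite-volume aspect of \cite{FGH} is not covered here. Our formulation through relative entropy follows Mariani \cite{Ma}, and the use of $L^2$ controls is in the spirit of \cite{BDM}.

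\head{2. Integrability and local equilibrium.} The idea of gaining integrability from a discrete Sobolev inequality is due to Gess and Heydecker. In \cite{GH1} it is applied to $(\eta^N)^{\alpha/2}$, which requires the scaling condition. In \cite{GH2} it is applied to block averages on a sequence of scales, with errors controlled by $\chi_N\to0$. We apply it to $x\mapsto\psi(\eta+\be_x)$, and no error term arises. The underlying change of variables is classical \cite{KL}. Hermon and Salez \cite{HS} used it to transfer Poincar\'e-type comparisons from one particle to the ZRP. In place of the one-block and two-block estimates, we show that the empirical law in a box nearly satisfies the identity characterising $\pi^N_z$. Such characterisations are familiar from Stein's method \cite{BX}. The energy estimate is the standard one \cite[Chapter 5]{KL}.

\head{3. The skeleton equation.} The well-posedness theory of \cite{FG} uses kinetic solutions and a convexity or concavity condition on $\Phi^{1/2}$, and is verified there for $\Phi(u)=u^\alpha$, $\alpha\ge1$. In \cite{FGH} that condition is replaced by a defective concavity, which holds for the rates considered there. In both papers the difficulty is to compare $\Phi(u)$ with $\Phi$ of a spatial mollification of $u$. We avoid this comparison by testing with an exponential time average of $\Phi(u)$. This regularisation is due to Landes \cite{La}, the use of monotonicity in such chain rules goes back to Alt and Luckhaus \cite{AL}, and we also use the commutator lemma of DiPerna and Lions \cite{DL}. The additional ingredient is the weighted bound \eqref{eq:weighted}. The subsequent $L^1$ contraction is of the type found in \cite{Ot,CW}. The link between $\cJ$ and the energy-dissipation functional is developed in \cite{DSZ,GH1}.

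\head{4. The hypothesis (F).} Let $\chi_N\equiv1$, and suppose that $Z$ has a finite radius of convergence. Start from an equilibrium $\bigotimes\pi_z$ with $z>0$ inside the disc of convergence. Then $\pi_z(k_n)\ge e^{-Ck_n}$ along some sequence $k_n\to\infty$. For $N=\lfloor k_n^{1/d}\rfloor$, the cube at the origin therefore holds mass at least $1$ with probability at least $e^{-C'N^d}$. If \eqref{eq:UB} held for some $\cI$ with compact sublevel sets, each of the nested closed sets $\{u:u_0(\overline{B_r(0)})\ge1\}$ would meet $\{\cI\le C'\}$. Some path of finite rate would then have an atom. So (F) is exactly the condition under which the rate function can live on paths with densities. We do not treat the condensing case.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $\la f\ra=\int_{\TT}f$, $\la f,\mu\ra=\int f\,d\mu$, and $\iint$ for the integral over $[0,T]\times\TT$. The average of $f$ over the cube at $x\in\TN$ is $\bar f(x)$. Constants $C$ may depend on $d,\lambda,T$ and on $a,K$ in \eqref{eq:adm}, but never on $N$. Let $\chi:=\lim\chi_N\in\{0,1\}$. The operator $\sA_\ell$ is symmetric, positive, and preserves integrals.

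For a lattice function $f$, put $\nabla_{N,i}f(x)=N(f(x+e_i/N)-f(x))$. The Sobolev inequality on $\TT$, applied to the multilinear interpolation of $f$, gives $p>2$ and $C$, depending only on $d$, with
\begin{equation}\label{eq:sob}
\|f\|_p^2\le C\big(\|f\|_2^2+\|\nabla_Nf\|_2^2\big).
\end{equation}

\subsection{Entropy and the Feynman--Kac Bound}
Suppose that $\QQ(A)=1$ and $\EE_\PP[\one_Ae^{s_NF_j}]\le e^{s_N\e}$ for $j=1,\dots,n$. The entropy inequality gives
\begin{equation}\label{eq:max}
\EE_\QQ\max_{j\le n}F_j\le s_N^{-1}\big(H(\QQ|\PP)+\log n\big)+\e.
\end{equation}
Since $y\log y\ge-1$, conditioning obeys
\begin{equation}\label{eq:cond}
H\big(\mu(\cdot|A)\,\big|\,\nu\big)\le\frac{H(\mu|\nu)+1}{\mu(A)}-\log\mu(A).
\end{equation}

Let $\Psi_{N,a}$ be the set of $\psi\ge0$ supported in $X_{N,a}$ with $\EE_{\nu_N}\psi^2=1$. For such $\psi$ write $\EE_\psi F:=\EE_{\nu_N}[\psi^2F]$ and $\cE(\psi):=s_N^{-1}\EE_{\nu_N}[\psi(-\cL_N\psi)]$. The set $X_{N,a}$ is finite and invariant. For $V(t,\eta)$ continuous in $t$, the Feynman--Kac bound \cite[Appendix 1, Section 7]{KL} therefore reads
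\begin{equation}\label{eq:FK}
s_N^{-1}\log\EE_{\Peq}\Big[\one_{X_{N,a}}(\eta_0)\,e^{s_N\int_0^TV(t,\eta_t)dt}\Big]\le\int_0^T\sup_{\psi\in\Psi_{N,a}}\big\{\EE_\psi V(t,\cdot)-\cE(\psi)\big\}dt.
\end{equation}
Apply \eqref{eq:max} and \eqref{eq:FK} to $V/\kappa$, where $\kappa>0$. For $\QQ_N$ as in \eqref{eq:adm}, this gives
\begin{equation}\label{eq:transfer}
\EE_\psi V\le\kappa(1+\cE(\psi))\ \ \forall\psi\in\Psi_{N,a}\quad\Longrightarrow\quad\EE_{\QQ_N}\int_0^TV(\eta_t)\,dt\le\kappa(T+K).
\end{equation}

\subsection{Exponential Martingales}
For smooth $\varphi$ on $[0,T]\times\TT$, Taylor's formula shows that
\[
q^\varphi_N(t,x):=\frac{N^2}2\sum_{y\sim x}\big(e^{\bar\varphi_t(y)-\bar\varphi_t(x)}-1\big)\longrightarrow\frac12\big(\Delta\varphi+|\nabla\varphi|^2\big)
\]
uniformly. Under the dynamics \eqref{eq:gen}, $\exp(s_NY^\varphi_t)$ is a martingale of mean one, conditionally on $\eta_0$, where
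\begin{equation}\label{eq:mg}
Y^\varphi_t:=\la\varphi_t,\eta_t\ra-\la\varphi_0,\eta_0\ra-\int_0^t\Big(\la\partial_s\varphi_s,\eta_s\ra+\la q_N^\varphi(s),\lambda(\eta_s)\ra\Big)ds.
\end{equation}

\subsection{Weak Solutions and Properties of $\cJ$}\label{sec:J}
For $u\in\cR$ and smooth $\varphi$ let
\[
\cW(\varphi,u):=\la\varphi_T,u_T\ra-\la\varphi_0,u_0\ra-\iint\Big(u\,\partial_t\varphi+\tfrac12\Phi(u)\Delta\varphi\Big).
\]
We say that $u\in\cR$ solves \eqref{eq:sk} if $\cW(\varphi,u)=\iint wg\cdot\nabla\varphi$ for all smooth $\varphi$. Equation \eqref{eq:ce} is understood in the same way. By weak continuity of $u$, these identities also hold on each subinterval of $[0,T]$. Since $\frac12\nabla\Phi(u)=w\nabla w$, equation \eqref{eq:sk} is equivalent to \eqref{eq:ce} with $\theta=g-\nabla w$. As in \cite{FG,GH1},
\begin{equation}\label{eq:dual}
\cJ(u)=\sup_\varphi\Big\{\cW(\varphi,u)-\tfrac12\iint\Phi(u)|\nabla\varphi|^2\Big\},\qquad u\in\cR.
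\end{equation}
Indeed, Young's inequality gives ``$\ge$''. If the supremum $c$ is finite, then $w\nabla\varphi\mapsto\cW(\varphi,u)$ is a well-defined linear functional of norm $\sqrt{2c}$ on a subspace of $\Lt$. The Riesz theorem gives a control $g$ of this norm. In particular, the infimum defining $\cJ(u)$ is attained when it is finite.

\section{Static Large Deviations at Equilibrium}\label{sec:static}

Let $R_N(z)$ be the mean of $\pi^N_z$. Differentiating $\log Z_N$ shows that $R_N$ is increasing and that
\begin{equation}\label{eq:logZ}
\chi_N\log\frac{Z_N(ze^f)}{Z_N(z)}=\int_0^fR_N(ze^t)\,dt,\qquad z>0,\ f\in\RR.
\end{equation}
We claim that $R_N\to R$ locally uniformly on $(0,\infty)$. Under (F), $R_N=R$. Under (V), fix $0<\e<R(z)$. The ratio $\pi_z^N(\xi)/\pi_z^N(\xi-\chi_N)=z/\lambda(\xi)$ is at most some $q<1$ for $\xi\ge R(z)+\e$, and at least $1/q$ for $0<\xi\le R(z)-\e$. Summing geometric series gives $|R_N(z)-R(z)|\le\e+C_q\chi_N$. The convergence is thus pointwise, and locally uniform by monotonicity.

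\begin{lemma}\label{lem:static}
Let $\rho\in C(\TT,(0,\infty))$, and put $\Lambda_\rho(f):=\int_{\TT}\int_0^{f(x)}R\big(e^t\Phi(\rho(x))\big)dt\,dx$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $f\in C(\TT)$, $s_N^{-1}\log\EE_{\Pi^N_\rho}e^{s_N\la f,\eta\ra}\to\Lambda_\rho(f)$. Moreover, $\log(d\Pi^N_\rho/d\nu_N)\le C_{\rho,a}s_N$ on $X_{N,a}$.
\item For every finite measure $\mu\ge0$, $\cH_\rho(\mu)=\sup_{f\in C(\TT)}\{\la f,\mu\ra-\Lambda_\rho(f)\}$.
\item If $\cH_\rho(u_0)<\infty$ and $a=\la u_0\ra+1$, there are laws $\mu_N$ on $X_{N,a}$ converging to $\delta_{u_0}$ with $\limsup_Ns_N^{-1}H(\mu_N|\Pi^N_\rho)\le\cH_\rho(u_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the product structure, \eqref{eq:logZ}, and $R_N\to R$.

For (ii), the Legendre transform of $f\mapsto\int_0^fR(ze^t)dt$ is $v\mapsto\int_{R(z)}^v\log(\Phi(\xi)/z)d\xi$. This gives ``$\ge$''. For the converse, bounded approximation in $L^1(dx+\mu)$ allows bounded Borel $f$ in the supremum. If $\mu$ charges a Lebesgue null set $A$, take $f=n\one_A$. If $\mu=v\,dx$, truncate $\log(\Phi(v)/\Phi(\rho))$ at $\pm n$ and use monotone convergence.

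For (iii), first let $v$ be continuous and positive. Since $\Lambda_v(\e f)=\e\la f,v\ra+o(\e)$, part (i) and the Chernoff bound give $\Pi^N_v\to\delta_v$. With $f=\log(\Phi(v)/\Phi(\rho))$, \eqref{eq:logZ} gives
\[
s_N^{-1}H(\Pi^N_v|\Pi^N_\rho)\to\la f,v\ra-\Lambda_\rho(f)=\cH_\rho(v).
\]
Truncating $u_0$ to $[1/n,n]$ does not increase $\cH_\rho$ for large $n$. After a further mollification we obtain continuous positive $v_n\to u_0$ in $L^1$ with $\limsup_n\cH_\rho(v_n)\le\cH_\rho(u_0)$. Take $\Pi^N_{v_{n(N)}}$ with $n(N)\to\infty$ slowly, condition on $X_{N,a}$, and use \eqref{eq:cond}.
\end{proof}

\begin{lemma}\label{lem:dens}
If $\QQ_N$ is admissible, then $\sup_N\sup_{t\le T}\EE_{\QQ_N}\la(\eta_t-M)^+\ra\to0$ as $M\to\infty$.
\end{lemma}

\begin{proof}
Fix $\kappa>0$ and $M\ge\sup_NR_N(e^\kappa)$. By \eqref{eq:logZ},
\[
\int e^{\kappa(\xi-M)^+/\chi_N}\pi^N_1(d\xi)\le1+e^{-\kappa M/\chi_N}\frac{Z_N(e^\kappa)}{Z_N(1)}\le2.
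\]
Since $\eta_t\sim\nu_N$ under $\Peq$, \eqref{eq:max} bounds the expectation by $(K+\log2)/\kappa$.
\end{proof}

\begin{remark}\label{rmk:data}
Let $\lambda(\xi)=\xi^\alpha$, $\alpha>0$. From $(2/\chi_N)^k/k!\le e^{2/\chi_N}$ we get $Z_N(1)\le C_\alpha e^{2\alpha/\chi_N}$. Hence $-\log\nu_N(\eta)\le s_N(C+\alpha\la\eta\log^+\eta\ra)$, which justifies the comment after Theorem \ref{th:hydro}.
\end{remark}

\section{Fundamental One-Particle Estimates}\label{sec:apriori}

The definition of $\pi^N_1$ gives $\EE_{\nu_N}[\lambda(\eta(x))F(\eta)]=\EE_{\nu_N}[F(\eta+\be_x)]$. For $\psi\in\Psi_{N,a}$, define the lattice function
\[
\psi_\eta(x):=\psi(\eta+\be_x).
\]
It vanishes identically unless $\eta\in X_{N,a}$. The change of variables yields
\begin{equation}\label{eq:mecke}
\EE_\psi\big[\lambda(\eta(x))F(\eta)\big]=\EE_{\nu_N}\big[\psi_\eta(x)^2F(\eta+\be_x)\big]
\end{equation}
and
\begin{equation}\label{eq:dir}
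\begin{split}
\cE(\psi)&=\frac{N^{2-d}}4\sum_x\sum_{y\sim x}\EE_{\nu_N}\Big[\lambda(\eta(x))\big(\psi(\eta-\be_x+\be_y)-\psi(\eta)\big)^2\Big]\\
&=\tfrac12\,\EE_{\nu_N}\|\nabla_N\psi_\eta\|_2^2 .
\end{split}
\end{equation}
Note that $\chi_N$ has cancelled. In this section $\psi\in\Psi_{N,a}$ is arbitrary, and
\[
m:=\EE_\psi\la\lambda(\eta)\ra=\EE_{\nu_N}\|\psi_\eta\|_2^2,
\]
which is finite because $X_{N,a}$ is finite.

\begin{lemma}[Uniform integrability]\label{lem:UI}
Let $\gamma=1-2/p>0$, with $p$ as in \eqref{eq:sob}. For all $M\ge2$,
\[
m\le C(1+\cE(\psi)),\qquad\EE_\psi\la\lambda(\eta)\one_{\eta>M}\ra\le CM^{-\gamma}(1+\cE(\psi)).
\]
\end{lemma}

\begin{proof}
For $\eta\in X_{N,a}$, the set $\{\eta>M/2\}$ has volume at most $2a/M$. We use in turn \eqref{eq:mecke} with $\chi_N\le M/2$, H\"older's inequality, \eqref{eq:sob} and \eqref{eq:dir}:
\[
\EE_\psi\la\lambda(\eta)\one_{\eta>M}\ra\le\EE_{\nu_N}\la\psi_\eta^2\,\one_{\eta>M/2}\ra\le\Big(\frac{2a}M\Big)^{\gamma}\EE_{\nu_N}\|\psi_\eta\|_p^2\le CM^{-\gamma}\big(m+\cE(\psi)\big).
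\]
Choose $M_0\ge2$ with $CM_0^{-\gamma}\le\frac12$. Then $m\le\sup_{[0,M_0]}\lambda+\frac12(m+\cE(\psi))$, which is the first claim. Inserting it in the display gives the second.
\end{proof}

For integers $1\le\ell\le L<N/2$ and $h:\RR\to[-1,1]$, define the lattice function
\[
D^h_{\ell,L}:=\sA_\ell\big[\lambda(\eta)h(\eta-\chi_N)\big]-\sA_L\big[\lambda(\eta)\big]\;\sA_\ell\big[h(\eta)\big].
\]

\begin{lemma}[Local equilibrium]\label{lem:stein}
There is a function $\omega$ with $\omega(\ell)\to0$ as $\ell\to\infty$, depending only on $a,d,\lambda$, such that
\[
\EE_\psi\la|D^h_{\ell,L}|\ra\le\big(\omega(\ell)+CL/N\big)(1+\cE(\psi)).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1. A regularised sign.} Write $D=D^h_{\ell,L}$, fix $M\ge2$, and let $\widetilde D$ be defined with $\lambda\one_{[0,M]}$ in place of $\lambda$. Then $\la|D-\widetilde D|\ra\le2\la\lambda(\eta)\one_{\eta>M}\ra$. Adding one particle alters a single site, so it changes $\widetilde D(x)$ by at most $C_M\ell^{-d}$. Let $\sigma(x,\eta)$ be the projection of $\ell^{d/2}\widetilde D(x)$ onto $[-1,1]$. Then
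\begin{equation}\label{eq:sign}
|D|\le\sigma D+\ell^{-d/2}+2|D-\widetilde D|,\qquad|\sigma(x,\eta+\be_y)-\sigma(x,\eta)|\le C_M\ell^{-d/2}.
\end{equation}

\head{Step 2. Moving the added particle.} Let $\mathrm{Av}$ denote the average over a uniform $x\in\TN$ and, given $x$, independent uniform sites $y,y'$ in the boxes of radii $\ell$ and $L$ around $x$. By \eqref{eq:mecke},
\begin{align*}
\EE_\psi\la\sigma D\ra=\EE_{\nu_N}\mathrm{Av}\Big[&\psi_\eta(y)^2\,\sigma(x,\eta+\be_y)\,h(\eta(y))\\
&-\psi_\eta(y')^2\,\sigma(x,\eta+\be_{y'})\,h\big(\eta(y)+\chi_N\one_{y=y'}\big)\Big].
\end{align*}
Both $y$ and $y'$ are uniform on $\TN$. Given $(x,y')$, the event $y=y'$ has probability at most $\ell^{-d}$. Replacing both values of $\sigma$ by $\sigma(x,\eta)$ and dropping $\chi_N\one_{y=y'}$, we obtain
\[
\EE_\psi\la\sigma D\ra\le\EE_{\nu_N}\mathrm{Av}\big|\psi_\eta(y)^2-\psi_\eta(y')^2\big|+C_M\ell^{-d/2}m.
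\]
The displacement $y-y'$ is independent of $y'$ and consists of at most $2dL$ lattice steps. Hence $\mathrm{Av}|\psi_\eta(y)-\psi_\eta(y')|^2\le(2dL/N)^2\|\nabla_N\psi_\eta\|_2^2$. By Cauchy--Schwarz, the first term on the right is at most $C(L/N)(m+\cE(\psi))$.

Together with \eqref{eq:sign} and Lemma \ref{lem:UI}, this proves the claim with $\omega(\ell)=\inf_{M\ge2}(CM^{-\gamma}+C_M\ell^{-d/2})$.
\end{proof}

\begin{lemma}[Energy]\label{lem:energy}
For every smooth $\zeta:[0,T]\times\TT\to\RR^d$ there are lattice functions $f^\zeta_N(t,\cdot)$, continuous in $t$ and converging uniformly to $-\nabla\cdot\zeta-2|\zeta|^2$, such that $\EE_\psi\la f_N^\zeta(t),\lambda(\eta)\ra\le\cE(\psi)$.
\end{lemma}

\begin{proof}
Define $f^\zeta_N$ by summation by parts in
\[
\la f^\zeta_N,v\ra=N^{-d}\sum_{x,i}\Big(\zeta_i(x)\nabla_{N,i}v(x)-\zeta_i(x)^2\big(v(x)+v(x+e_i/N)\big)\Big).
\]
The uniform convergence is clear. By \eqref{eq:mecke}, $\EE_\psi\la f^\zeta_N,\lambda(\eta)\ra=\EE_{\nu_N}\la f^\zeta_N,\psi_\eta^2\ra$. Now use
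\[
\zeta_iN(b^2-c^2)\le\tfrac12N^2(b-c)^2+\zeta_i^2(b^2+c^2)
\]
with $b=\psi_\eta(x+e_i/N)$ and $c=\psi_\eta(x)$, and then \eqref{eq:dir}.
\end{proof}

By \eqref{eq:transfer}, every admissible sequence satisfies
\begin{gather}
\EE_{\QQ_N}\iint\lambda(\eta)\le C,\qquad\EE_{\QQ_N}\iint\lambda(\eta)\one_{\eta>M}\le CM^{-\gamma},\label{eq:UIQ}\\
\EE_{\QQ_N}\iint|D^h_{\ell,L}|\le C\big(\omega(\ell)+L/N\big).\label{eq:steinQ}
\end{gather}

\section{Compactness and the Replacement Lemma}\label{sec:rep}

\begin{proof}[Proof of Theorem \ref{th:rep}]
\textbf{Step 1. Tightness.} Fix $\varphi\in C^\infty(\TT)$ and $\kappa>0$. Divide $[0,T]$ into $n$ equal intervals $I_j=[t_j,t_{j+1}]$, and put
\[
S_j^\pm:=\sup_{t\in I_j}\big(Y_t^{\pm\kappa\varphi}-Y_{t_j}^{\pm\kappa\varphi}\big).
\]
Doob's inequality gives $\Peq(s_NS_j^\pm>y)\le e^{-y}$, so that $\EE_{\Peq}\exp(s_NS_j^\pm/2)\le2$. By \eqref{eq:max}, $\limsup_N\EE_{\QQ_N}\max_{j,\pm}S_j^\pm\le2K$. Using \eqref{eq:mg} and \eqref{eq:UIQ}, we find
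\[
\limsup_N\EE_{\QQ_N}\max_j\sup_{t\in I_j}|\la\varphi,\eta_t-\eta_{t_j}\ra|\le\frac{2K}\kappa+C_{\kappa,\varphi}\Big(\frac1n\sup_{[0,M]}\lambda+M^{-\gamma}\Big).
\]
Let $n$, then $M$, then $\kappa$ tend to infinity. The measures of mass at most $a$ form a compact set, so the standard criterion \cite[Chapter 4]{KL} shows that $\QQ_N$ is tight and that its limits are carried by continuous paths.

By Skorokhod's representation theorem, we may assume from now on that $\eta^N\to u$ almost surely. The convergence is then uniform in time.

\head{Step 2. Absolute continuity.} Let $\Lambda=\Lambda_{R(1)}$. For finitely many pairs $(t_j,f_j)\in[0,T]\times C(\TT)$, stationarity, Lemma \ref{lem:static}(i) and \eqref{eq:max} give
\[
\EE\max_j\big\{\la f_j,u_{t_j}\ra-\Lambda(f_j)\big\}\le K.
\]
Exhaust a countable dense set of pairs, starting with $f_1=0$. By monotone convergence, continuity in time and Lemma \ref{lem:static}(ii), $\EE\sup_t\cH(u_t)\le K$. So almost surely every $u_t$ has a density.

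\head{Step 3. Stability of the equilibrium identity.} Let $\pi_z:=\pi_z^N$ under (F) and $\pi_z:=\delta_{R(z)}$ under (V). In both cases $\pi_z$ has mean $R(z)$ and is weakly continuous in $z\ge0$. Let $(h_j)$ enumerate the tent functions of height one with rational endpoints. These determine locally finite measures on $\RR$.

We claim that for all $\e,b,M>0$ there is $J$ with the following property. If $N\ge J$, $z\in[0,b]$, and $\mu$ is a probability measure on $\chi_N\NN$ of mean at most $b$ with
\begin{equation}\label{eq:defect}
\Big|\int\big(\lambda(\xi)h_j(\xi-\chi_N)-zh_j(\xi)\big)\mu(d\xi)\Big|\le\frac1J\qquad(j\le J),
\end{equation}
then $\big|\int(\xi\wedge M)(\mu-\pi_z)(d\xi)\big|\le\e$.

If not, a subsequence of counterexamples converges to a pair $(\mu,z)$, where $\mu$ is a probability measure because the means are bounded. The integrands converge uniformly, so
\[
\int\lambda(\xi)h_j(\xi-\chi)\,\mu(d\xi)=z\int h_j\,d\mu\qquad\text{for all }j.
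\]
Under (F) this says $\lambda(k+1)\mu(k+1)=z\mu(k)$ for all $k$. Under (V) it says $\lambda=z$ $\mu$-almost everywhere. In either case $\mu=\pi_z$, a contradiction.

\head{Step 4. Replacement.} Write $B_\ell:=\sA_\ell\lambda(\eta^N)$, and let $L=\lfloor rN\rfloor$ for $0<r<\frac14$. Call a family $X_{N,r}$ of random functions of $(t,x)$ \emph{negligible} if
\[
\lim_{r\to0}\limsup_N\EE\iint1\wedge|X_{N,r}|=0.
\]
By \eqref{eq:steinQ}, each $D^{h_j}_{L,L}$ is negligible, and so is $B_{\ell_N}-B_L=D^1_{\ell_N,L}$. Since $u_t$ has a density, $\sA_L\eta_t^N(x)$ converges to the mean of $u_t$ over the cube of side $2r$ around $x$. Hence $\sA_L\eta^N-u$ is negligible, by Lebesgue's differentiation theorem.

Apply Step 3 with $\mu$ the empirical law of the values of $\eta_t^N$ in the box of radius $L$ around $x$, and with $z=B_L(t,x)$. The left side of \eqref{eq:defect} is then $|D^{h_j}_{L,L}(t,x)|$. By the mass bound and \eqref{eq:UIQ}, both $z$ and the mean of $\mu$ are at most $b$, outside a set of $\PP\otimes dt\otimes dx$-measure $C/b$. The errors due to the truncation at $M$ are $\sA_L(\eta^N-M)^+$ and at most $\sup_{z\le b}\int(\xi-M)^+\pi_z(d\xi)$. For fixed $b$ both vanish as $M\to\infty$, the first in mean and uniformly in $N,r$ by Lemma \ref{lem:dens}. Choosing $b$, then $M$, then $J$, we conclude that $\sA_L\eta^N-R(B_L)$ is negligible.

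It follows that $R(B_L)-u$ is negligible. Since $\Phi$ is continuous and $u$ is a fixed, finite random function, $B_L-\Phi(u)$ is negligible too. Therefore $B_{\ell_N}\to\Phi(u)$ in $\PP\otimes dt\otimes dx$-measure. The bound
\[
B_{\ell_N}\le\sup_{[0,M]}\lambda+\sA_{\ell_N}\big[\lambda(\eta^N)\one_{\eta^N>M}\big]
\]
and \eqref{eq:UIQ} give uniform integrability, and \eqref{eq:rep} follows.

We record a consequence. If $f$ is continuous and $f_N\to f$ uniformly on $[0,T]\times\TT$, then $\|f_N-\sA_{\ell_N}f\|_\infty\to0$. By symmetry of $\sA_{\ell_N}$ and \eqref{eq:UIQ},
\begin{equation}\label{eq:weak}
\iint f_N\,\lambda(\eta^N)\to\iint f\,\Phi(u)\qquad\text{in }L^1(\PP).
\end{equation}

\head{Step 5. Finite energy.} Combine Lemma \ref{lem:energy}, \eqref{eq:FK}, \eqref{eq:max} and \eqref{eq:weak} for finitely many $\zeta$, and then exhaust a countable dense set as in Step 2. This gives
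\[
\EE\sup_\zeta\iint\Phi(u)\big(-\nabla\cdot\zeta-2|\zeta|^2\big)\le K.
\]
When the supremum is finite, the Riesz theorem gives $\nabla\Phi(u)=w\beta$ for some $\beta\in\Lt$. Then $|\nabla(\Phi(u)+\delta)^{1/2}|\le|\beta|/2$ for all $\delta>0$. Letting $\delta\to0$ shows that $w\in L^2([0,T],H^1)$. Thus $u\in\cR$ almost surely.
\end{proof}

\section{The Skeleton Equation}\label{sec:sk}

Here $\Phi$ is as in Theorem \ref{th:pde}, and $U:=\Phi(u)=w^2$. The first result uses only that $\Phi$ is an increasing homeomorphism.

\begin{proposition}[Chain rule]\label{prop:chain}
Let $u\in\cR$ solve \eqref{eq:ce} with $\theta\in\Lt$. Let $G$ be Lipschitz on $[0,\infty)$ and constant on $[M,\infty)$ for some $M$, and put $F(\xi):=\int_0^\xi G\circ\Phi$. Then, for all smooth $\varphi$ and \emph{all} $t\le T$,
\begin{equation}\label{eq:chain}
\la\varphi_t,F(u_t)\ra-\la\varphi_0,F(u_0)\ra=\int_0^t\int_{\TT}\Big(F(u)\,\partial_s\varphi+w\theta\cdot\nabla\big(\varphi\,G(U)\big)\Big).
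\end{equation}
\end{proposition}

\begin{proof}
The right side is well defined, since $w\nabla G(U)=2UG'(U)\nabla w\in\Lt$. We may take $t=T$. By linearity we may assume that $G$ is nondecreasing and $\varphi\ge0$. Replacing $(u_t,\theta_t,\varphi_t)$ by $(u_{T-t},-\theta_{T-t},\varphi_{T-t})$ preserves the hypotheses and changes the sign of both sides. It therefore suffices to prove ``$\ge$''.

\head{Step 1. A weighted bound for the time average.} Fix $v\in C^\infty(\TT)$ and $\tau\in(0,1)$. Define
\begin{align*}
V_t&:=e^{-t/\tau}v^2+\frac1\tau\int_0^te^{-(t-s)/\tau}U_s\,ds,\\
D_t&:=e^{-t/\tau}|\nabla v|^2+\frac1\tau\int_0^te^{-(t-s)/\tau}|\nabla w_s|^2\,ds.
\end{align*}
Then $\tau\partial_tV=U-V$, and $V\to U$ in $L^1([0,T]\times\TT)$ as $\tau\to0$. Since $\nabla U=2w\nabla w$, Cauchy--Schwarz gives $|\nabla V|^2\le4VD$. Hence
\[
|\nabla G(V)|^2\le C\,\one_{V\le M}\,D.
\]
Almost everywhere, $U\one_{V\le M}=V\one_{V\le M}+\tau\partial_t(V\wedge M)$. Integrating by parts in time, for almost every $x$ and every $s$,
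\[
\frac1\tau\int_s^Te^{-(t-s)/\tau}U_t\one_{V_t\le M}\,dt\le M+\int_s^Te^{-(t-s)/\tau}\partial_t(V_t\wedge M)\,dt\le2M.
\]
By Fubini's theorem, with $C$ independent of $\tau$,
\begin{equation}\label{eq:weighted}
\iint(1+w^2)\,|\nabla G(V)|^2\le C\big(\tau\|\nabla v\|_2^2+\|\nabla w\|^2_{\Lt}\big).
\end{equation}

As $\tau\to0$, $G(V)\to G(U)$ boundedly and in measure. So \eqref{eq:weighted} gives $\nabla G(V)\rightharpoonup\nabla G(U)$ in $\Lt$. Testing against $w$ times bounded functions, and using \eqref{eq:weighted} again, we also get
\begin{equation}\label{eq:wconv}
w\nabla G(V)\rightharpoonup w\nabla G(U)\qquad\text{in }\Lt.
\end{equation}

\head{Step 2. Testing the equation.} Fix $\tau$ and let $\Psi:=\varphi G(V)$. This function is bounded, $\partial_t\Psi\in L^1$, and $\nabla\Psi,\,w\nabla\Psi\in\Lt$. Moreover $\partial_t\Psi$ is bounded below, because $G'(V)\partial_tV\ge-G'(V)V/\tau$.

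Let a superscript $\e$ denote spatial convolution with a standard mollifier $\varrho_\e$. Then $\partial_tu^\e=-\nabla\cdot(w\theta^\e)+r_\e$, where
\[
r_\e(x)=\theta^\e(x)\cdot\nabla w(x)+\int\big(w(x)-w(y)\big)\theta(y)\cdot\nabla\varrho_\e(x-y)\,dy.
\]
This is the commutator of \cite{DL}. It is bilinear in $(w,\theta)$, satisfies $\iint|r_\e|\le C\|\nabla w\|_{\Lt}\|\theta\|_{\Lt}$, and tends to zero for smooth $w,\theta$. By density, $r_\e\to0$ in $L^1([0,T]\times\TT)$.

The function $u^\e$ is bounded, and $w_t\theta_t^\e\in H^1$ for almost every $t$. We may therefore multiply by $\Psi$ and integrate by parts:
\[
\iint u^\e\,\partial_t\Psi=\big[\la u^\e,\Psi\ra\big]_0^T-\iint\theta^\e\cdot w\nabla\Psi-\iint r_\e\Psi.
\]
The right side converges as $\e\to0$. On the left, $0\le u^\e\to u$ in $L^1$ and $\partial_t\Psi$ is bounded below, so Fatou's lemma applies. We obtain
\begin{equation}\label{eq:tested}
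\iint u\,\partial_t\Psi\le\big[\la u,\Psi\ra\big]_0^T-\iint\theta\cdot w\nabla\Psi.
\end{equation}

\head{Step 3. Monotonicity.} Let $P(y):=\int_0^yR\,dG$, which is bounded and Lipschitz, and let $\Gamma(\xi,y):=\xi G(y)-P(y)$. Since $\partial_y\Gamma=(\xi-R(y))G'(y)$, we have
\[
\Gamma(\xi,y)\le\Gamma(\xi,\Phi(\xi))=F(\xi),\qquad|\Gamma(\xi,y)|\le C(1+\xi).
\]
The quantities $u-R(V)$ and $\tau\partial_tV=\Phi(u)-V$ have the same sign. Therefore
\[
u\,\partial_tG(V)\ge R(V)\,\partial_tG(V)=\partial_tP(V).
\]
Insert this in \eqref{eq:tested}, integrate $\varphi\,\partial_tP(V)$ by parts, and use $\Gamma(u_T,V_T)\le F(u_T)$:
\[
\la\varphi_T,F(u_T)\ra-\la\varphi_0,\Gamma(u_0,v^2)\ra\ge\iint\Gamma(u,V)\,\partial_t\varphi+\iint\theta\cdot w\nabla\big(\varphi G(V)\big).
\]
Let $\tau\to0$, using \eqref{eq:wconv} and dominated convergence. The right side tends to that of \eqref{eq:chain}. Finally, choose smooth $v$ with $v^2\to\Phi(u_0)$ almost everywhere. Then $\Gamma(u_0,v^2)\to F(u_0)$ in $L^1$, and ``$\ge$'' follows.
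\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pde}(i)]
\textbf{Step 1. Truncated equations.} Let $w^i=\Phi(u^i)^{1/2}$, $U^i=(w^i)^2$ and $\theta^i=g-\nabla w^i$. Apply Proposition \ref{prop:chain} with
\[
G_n(y):=\min\big\{1,\ (2-n^{-1}|\log y|)^+\big\},\qquad\text{so that }|yG_n'(y)|\le1/n.
\]
Let $F_n$ be the corresponding primitive, and let $[\xi_-,\xi_+]\subset(0,\infty)$ be the support of $F_n'$. The function $z^i:=F_n(u^i)$ is a bounded Lipschitz function of $w^i$, so it lies in $L^2([0,T],H^1)$. By \eqref{eq:chain}, $\partial_tz^i=-\nabla\cdot j^i+f^i$ on every interval $[0,t]$, where
\[
j^i=G_n(U^i)w^i\theta^i\in\Lt,\qquad f^i=2U^iG_n'(U^i)\,\theta^i\cdot\nabla w^i.
\]
In particular $\iint(|f^1|+|f^2|)\le C_0/n$, with $C_0$ independent of $n$.

Let $\tilde u^i$ be the projection of $u^i$ onto $[\xi_-,\xi_+]$, so that $z^i=F_n(\tilde u^i)$. Then
\[
j^i=\mathfrak b^ig-\mathfrak a^i\nabla z^i,\qquad\mathfrak a^i:=\tfrac12\Phi'(\tilde u^i),\quad\mathfrak b^i:=(F_n'\Phi^{1/2})(\tilde u^i).
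\]
Both coefficients are Lipschitz functions of $\tilde u^i$, and $\mathfrak a^i\ge c_n>0$. Since $\Phi'>0$, we have $F_n'(\xi)\ge c_n\min(\xi-\xi_-,\xi_+-\xi)$ on $[\xi_-,\xi_+]$, after decreasing $c_n$. With $z:=z^1-z^2$, it follows that $|z|\ge\frac14c_n|\tilde u^1-\tilde u^2|^2$. Hence
\begin{equation}\label{eq:holder}
|\mathfrak a^1-\mathfrak a^2|^2+|\mathfrak b^1-\mathfrak b^2|^2\le C_n|z|.
\end{equation}

\head{Step 2. Contraction.} Let $\Theta_\delta(y)=(y^2+\delta^2)^{1/2}$. Mollify the equation for $z$ in space, multiply by $\Theta_\delta'(z^\e)$, and let $\e\to0$. Since $\nabla z$ and $j^i$ lie in $\Lt$ and $|\Theta'_\delta|\le1$, we get
\[
\la\Theta_\delta(z_t)\ra-\la\Theta_\delta(z_0)\ra\le\int_0^t\int_{\TT}\Theta_\delta''(z)\,\nabla z\cdot(j^1-j^2)+\frac{C_0}n.
\]
By Young's inequality and \eqref{eq:holder},
\begin{align*}
\nabla z\cdot(j^1-j^2)&=-\mathfrak a^1|\nabla z|^2+\nabla z\cdot\big((\mathfrak b^1-\mathfrak b^2)g-(\mathfrak a^1-\mathfrak a^2)\nabla z^2\big)\\
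&\le C_n|z|\big(|g|^2+|\nabla z^2|^2\big).
\end{align*}
Now $0\le|y|\Theta''_\delta(y)\le1$, and this function tends to zero pointwise as $\delta\to0$. Dominated convergence gives $\|z_t\|_{L^1}\le\|z_0\|_{L^1}+C_0/n$. As $n\to\infty$, $F_n(\xi)\uparrow\xi$, and the claim follows.
\end{proof}

\section{Hydrodynamic Limit}\label{sec:hydro}

We prove the hydrodynamic limit for a controlled process, since the lower bound needs it. The control is a feedback, chosen so that its cost is bounded path by path. Thus no approximation of the target path by regular paths is required. Let $\PP_{\mu_N}$ be the law of the ZRP started from $\mu_N$.

\begin{proposition}\label{prop:control}
Let $\mu_N$ be laws on $X_{N,a}$ with $\mu_N\to\delta_{u_0}$ and $H(\mu_N|\nu_N)=O(s_N)$, and let $g\in\Lt$. Then \eqref{eq:sk} has a unique solution $u\in\cR$ starting at $u_0$. Moreover, there are admissible $\QQ_N$ with initial laws $\mu_N$ such that
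\[
\QQ_N\to\delta_u,\qquad\limsup_Ns_N^{-1}H(\QQ_N|\PP_{\mu_N})\le\tfrac12\|g\|^2_{\Lt}.
\]
If $g=0$, one can take $\QQ_N=\PP_{\mu_N}$.
\end{proposition}

\begin{proof}
\textbf{Step 1. The control and its cost.} Choose $g_N\to g$ in $\Lt$, continuous in time and constant on the lattice cubes, with $|g_N|\le\frac12N^{1/4}$. Take $g_N=0$ if $g=0$. With $\ell=\lfloor\sqrt N\rfloor$, define
\[
B:=\sA_\ell\lambda(\eta),\qquad\tilde b:=\frac{g_N}{(B+N^{-1/2})^{1/2}},\qquad b:=\sA_\ell\tilde b,
\]
so that $|b|\le\frac12N^{1/2}$. Let $\QQ_N$ be the law of the Markov chain started from $\mu_N$ in which the rate of a jump from $x$ to $x\pm e_i/N$ is multiplied by $1\pm b_i(t,x,\eta)/N$.

Put $\Upsilon(c)=c\log c-c+1$. Then $\Upsilon(1+y)+\Upsilon(1-y)=y^2+O(y^4)$. The Girsanov formula for finite chains \cite[Appendix 1]{KL} gives
\begin{align*}
H(\QQ_N|\PP_{\mu_N})&=\EE_{\QQ_N}\int_0^T\frac{N^2}{2\chi_N}\sum_{x,i,\pm}\lambda(\eta_t(x))\,\Upsilon(1\pm b_i/N)\,dt\\
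&\le\big(1+O(N^{-1})\big)\,\frac{s_N}2\,\EE_{\QQ_N}\iint\lambda(\eta)|b|^2.
\end{align*}
By Jensen's inequality and the symmetry of $\sA_\ell$,
\[
\la\lambda(\eta)|b|^2\ra\le\la B|\tilde b|^2\ra\le\la|g_N|^2\ra.
\]
This proves the entropy bound. The sequence is admissible, because $H(\QQ_N|\Peq)=H(\mu_N|\nu_N)+H(\QQ_N|\PP_{\mu_N})$.

\head{Step 2. Identification of limits.} By Theorem \ref{th:rep}, along any subsequence we may pass to a further one and assume that $\eta^N\to u$ almost surely. Here $u\in\cR$ starts at $u_0$. Let $\Delta_N$ and $\nabla_N^c$ be the lattice Laplacian and the centred lattice gradient. For smooth $\varphi$,
\begin{equation}\label{eq:dynkin}
\la\varphi_T,\eta^N_T\ra-\la\varphi_0,\eta^N_0\ra-\iint\eta^N\partial_t\varphi-\iint\lambda(\eta^N)\Big(\tfrac12\Delta_N\bar\varphi+b\cdot\nabla_N^c\bar\varphi\Big)
\end{equation}
is the terminal value of a martingale started at $0$. Its jumps have size at most $C_\varphi/(Ns_N)$ and occur at rate at most $CN^2s_N\la\lambda(\eta^N)\ra$. By \eqref{eq:UIQ}, its second moment is $O(1/s_N)$.

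By \eqref{eq:weak}, the terms of \eqref{eq:dynkin} not involving $b$ converge to $\cW(\varphi,u)$. For the remaining term, symmetry of $\sA_\ell$ gives
\[
\iint\lambda(\eta^N)\,b\cdot\nabla_N^c\bar\varphi=\iint B\tilde b\cdot\nabla\varphi+O(\ell/N)\iint B|\tilde b|.
\]
We also have
\[
\Big|\frac B{(B+N^{-1/2})^{1/2}}-w\Big|\le N^{-1/4}+|B-\Phi(u)|^{1/2}.
\]
By \eqref{eq:rep}, this tends to zero in $L^2(\PP\otimes dt\otimes dx)$. Hence $B\tilde b\to wg$ in $L^1(\PP\otimes dt\otimes dx)$.

Taking a countable dense set of $\varphi$, we see that $u$ almost surely solves \eqref{eq:sk} with control $g$. By Theorem \ref{th:pde}(i) there is only one such path, so the whole sequence converges to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hydro}]
Take $a$ larger than the mass of $u_0$, so that $\mu_N(X_{N,a})\to1$. Conditioning on $X_{N,a}$ changes the law of the process by $o(1)$ in total variation, and preserves the entropy bound by \eqref{eq:cond}. Now apply Proposition \ref{prop:control} with $g=0$.
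\end{proof}

\section{Proof of the Upper Bound}\label{sec:UB}

Let $\PP_N$ and $\cI$ be as in Theorem \ref{th:ldp}. We have $\log(d\PP_N/d\Peq)\le C_as_N$ on $\{\eta_0\in X_{N,a}\}$. This holds by Lemma \ref{lem:static}(i) in case (i), and by hypothesis in case (ii). Thus laws $\QQ_N$ with uniformly bounded mass and $H(\QQ_N|\PP_N)=O(s_N)$ are admissible.

\begin{lemma}\label{lem:liminf}
Let $\QQ_N$ have uniformly bounded mass, with $\limsup_Ns_N^{-1}H(\QQ_N|\PP_N)\le c<\infty$. If $\QQ_N$ converges to the law of $u$, then $\EE\,\cI(u)\le c$.
\end{lemma}

\begin{proof}
Realise the convergence almost surely. By Theorem \ref{th:rep}, $u\in\cR$. In case (i), take $f_j\in C(\TT)$ and smooth $\varphi_j$ for $j\le n$, and set
\[
F_j:=\la f_j,\eta_0\ra-\Lambda_\rho(f_j)+Y_T^{\varphi_j}.
\]
By the martingale property and Lemma \ref{lem:static}(i), $\EE_{\PP_N}e^{s_NF_j}=e^{o(s_N)}$. By \eqref{eq:weak}, each $F_j(\eta^N)$ converges in $L^1(\PP)$. So \eqref{eq:max} gives
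\[
\EE\max_{j\le n}\Big\{\la f_j,u_0\ra-\Lambda_\rho(f_j)+\cW(\varphi_j,u)-\tfrac12\iint\Phi(u)|\nabla\varphi_j|^2\Big\}\le c.
\]
Exhaust a countable dense set of pairs, starting with $(0,0)$. Monotone convergence, Lemma \ref{lem:static}(ii) and \eqref{eq:dual} give the claim. In case (ii), $u_0=\bar u_0$ almost surely, and the same argument applies with $F_j=Y_T^{\varphi_j}$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:UB}]
Let $\mathcal F$ be closed, and put $\mathcal F_a:=\mathcal F\cap\{\la\eta_0\ra\le a\}$. Suppose that $-s_N^{-1}\log\PP_N(\mathcal F_a)\to c<\infty$ along a subsequence. The laws $\QQ_N:=\PP_N(\cdot|\mathcal F_a)$ satisfy $H(\QQ_N|\PP_N)=-\log\PP_N(\mathcal F_a)$, so they are admissible, and hence tight. Any limit is carried by $\mathcal F$, and Lemma \ref{lem:liminf} gives $\inf_{\mathcal F}\cI\le c$. Therefore
\[
\limsup_Ns_N^{-1}\log\PP_N(\mathcal F_a)\le-\inf_{\mathcal F}\cI.
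\]
In case (i), $\limsup_Ns_N^{-1}\log\PP_N(\la\eta_0\ra>a)\le\Lambda_\rho(1)-a$ by the Chernoff bound. In case (ii), this event is empty for large $a$. Let $a\to\infty$.
\end{proof}

\section{Proof of the Lower Bound}\label{sec:LB}

\begin{lemma}\label{lem:recovery}
If $\cI(u)<\infty$, there are laws $\QQ_N\to\delta_u$, of mass at most $\la u_0\ra+1$ for large $N$, with $\limsup_Ns_N^{-1}H(\QQ_N|\PP_N)\le\cI(u)$.
\end{lemma}

\begin{proof}
Let $g$ attain $\cJ(u)$. In case (i), take $\mu_N$ from Lemma \ref{lem:static}(iii); then $H(\mu_N|\nu_N)=O(s_N)$ by Lemma \ref{lem:static}(i). In case (ii), let $\mu_N$ be the given point mass. Apply Proposition \ref{prop:control}. The unique solution which appears there is $u$. Finally, $H(\QQ_N|\PP_N)$ is the sum of $H(\QQ_N|\PP_{\mu_N})$ and the relative entropy of the initial laws.
\end{proof}

\begin{proof}[Proof of \eqref{eq:LB} and compactness of sublevel sets]
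Let $\mathcal U$ be open, let $u\in\mathcal U$ with $\cI(u)<\infty$, and take $\QQ_N$ from Lemma \ref{lem:recovery}. Then $\QQ_N(\mathcal U)\to1$. The entropy inequality gives
\[
\log\PP_N(\mathcal U)\ge-\frac{H(\QQ_N|\PP_N)+\log2}{\QQ_N(\mathcal U)},
\]
and \eqref{eq:LB} follows.

Now let $\cI(u^n)\le c$ for all $n$. The masses $\la u^n_0\ra$ are bounded, in case (i) by Lemma \ref{lem:static}(ii) with $f=1$. By Lemma \ref{lem:recovery}, we can choose $N_n\uparrow\infty$ and laws $\QQ_{N_n}$ of uniformly bounded mass such that
\[
H(\QQ_{N_n}|\PP_{N_n})\le(c+1/n)s_{N_n}
\]
and $\QQ_{N_n}$ is within Prokhorov distance $1/n$ of $\delta_{u^n}$. This sequence is admissible, so a subsequence converges. Along it, the point masses $\delta_{u^n}$ have the same limit, which must be a point mass $\delta_u$ with $u^n\to u$. By Lemma \ref{lem:liminf}, $\cI(u)\le c$. This completes the proof of Theorem \ref{th:ldp}.
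\end{proof}

\section{From the Chain Rule to Gradient Flow}\label{sec:gf}

\begin{proof}[Proof of Theorem \ref{th:pde}(ii)]
The map $\theta\mapsto g=\theta+\nabla w$ is a bijection between the competitors for $\cA(u)$ and those for $\cJ(u)$. If there are none, both sides of \eqref{eq:edi} are infinite. Otherwise, fix a competitor $\theta$.

Apply Proposition \ref{prop:chain} with $\varphi=1$ and $G_n(y)=\max\{-n,\min\{\log y,n\}\}$. The functions $S_n(\xi):=\int_{R(1)}^\xi G_n\circ\Phi$ differ from the primitives used there by constants. They are nonnegative and increase to the integrand of $\cH$. We obtain
\[
\la S_n(u_T)\ra-\la S_n(u_0)\ra=2\iint\one_{e^{-n}<w^2<e^n}\;\theta\cdot\nabla w.
\]
Let $n\to\infty$, and recall that $\nabla w=0$ almost everywhere on $\{w=0\}$. This gives $\cH(u_T)-\cH(u_0)=2\iint\theta\cdot\nabla w$. Therefore
\[
\tfrac12\|g\|_{\Lt}^2=\tfrac12\|\theta\|_{\Lt}^2+\tfrac12\|\nabla w\|^2_{\Lt}+\tfrac12\big(\cH(u_T)-\cH(u_0)\big).
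\]
Taking the infimum over $\theta$ proves \eqref{eq:edi}.
\end{proof}

\end{document}
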